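\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\title{Ranked Double Auction:\\ The Optimal Profit Guarantee for an Intermediary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intermediary matches buyers and sellers who have private values and a common prior. She knows the expectation of each value, and nothing about correlation or beliefs. I determine the highest profit she can guarantee across \textit{all} mechanisms, for any number of traders and any trading network. It equals the lowest Myerson profit among \textit{independent} value distributions, it has an explicit formula, and a finite \textit{ranked double auction} approaches it in every equilibrium. The reduction to independent values also holds under upper bounds on variances or other convex moments. With one buyer and one seller, the guarantee is strictly above the dominant-strategy optimum of \citet{zhang2022}, and the ratio is unbounded. I also solve the bilateral dominant-strategy problem under any convex restriction on the marginal distributions: a random pair of posted prices is optimal.
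\end{abstract}
\newpage

\section{Introduction}\label{s1}
Brokers, dealers and platforms earn their living from the gap between what buyers pay and what sellers accept. They often have a rough idea of what each customer is willing to pay or accept. They rarely know how these amounts move together, or what the customers know about one another. How much profit can such an intermediary be sure of?

\citet{zhang2022} answers this question under three restrictions: the mechanism has dominant strategies, there is one buyer and one seller, and the intermediary knows only the expectations $M_B$ and $M_S$ of their values in $[0,1]$. When $M_B+M_S=1$, his random double auction guarantees $(1-\sqrt{1-\Delta})^2$, where $\Delta=M_B-M_S$. No dominant-strategy mechanism with voluntary participation does better, and he obtains a corresponding result when $M_B+M_S\ne1$.

In this paper I drop the first two restrictions and relax the third. Any number of buyers and sellers trade along a given network. Each trader knows his own value and may have any further information, derived from a common prior that the intermediary does not know. She may use any mechanism in which every trader can secure his outside option. She judges it by its profit under the worst prior and in the worst equilibrium.

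The main finding is that \textit{correlation and beliefs cost her nothing}. She can guarantee, up to an arbitrarily small loss, the profit she would earn if values were independent, drawn from the least favorable admissible distributions, and she knew those distributions (Theorem \ref{t1}). The mechanism, a \textit{ranked double auction}, runs as follows.\\
\textbf{Step 1}: \textit{rank and report}. Each trader submits a rank in $\{1,\dots,k\}$ and a report of his value.\\
\textbf{Step 2}: \textit{trade by ranks}. With probability $1-1/k$, the ranks alone determine who trades. A trader's payment depends on the ranks and on the value reports of the \textit{other} traders.\\
\textbf{Step 3}: \textit{test}. With probability $1/k$, one trader is picked at random and receives a lottery that strictly rewards an accurate report.

A trader's report affects his own payoff only in the test, so reports are accurate in every equilibrium. The intermediary uses them to set side payments for the other traders. These payments cancel the effect that correlation would have on information rents.

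For known expectations the guarantee is explicit (Theorem \ref{t2}). Write $\gamma(r)=r(1-\ln r)$. With one buyer and one seller, it is the convex envelope of
\[\gamma^{-1}(M_B)\cdot\gamma^{-1}(1-M_S).\]
I compute this envelope and show that it strictly exceeds Zhang's guarantee whenever $0<M_S<M_B<1$ (Theorem \ref{t3}). In the symmetric case with small $\Delta$, the guarantee rises from about $\Delta^2/4$ to about $\Delta/\ln(1/\Delta)$.

An intermediary may prefer dominant strategies nonetheless, since they need no common prior. For that class I keep the two traders and allow any convex set of marginal distributions. This covers higher moments, quantiles, and fully known marginals. A random pair of posted prices is always a maxmin mechanism, and with known marginals a single pair suffices (Theorem \ref{t4}).

After a review of the literature, Section \ref{s2} sets up the model and Section \ref{s3} collects the tools. Section \ref{s4} states the main results and Section \ref{s5} treats dominant strategies. Section \ref{s6} discusses the assumptions, and Section \ref{s7} concludes. Proofs are in the Appendix.

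\subsection{Related Literature}
The starting point is \citet{zhang2022}, who builds on the single-buyer solution of \citet{carrasco2018}. Auctions with known expectations and unknown correlation have been solved within restricted classes: highest-bidder lotteries \citep{kocyigit2020}, deterministic mechanisms \citep{suzdaltsev2020}, and competitive mechanisms \citep{che2022}. Theorem \ref{t2} contains the auction as the case of one seller with value zero, and it places no restriction on the class. \citet{bachrach2026} show that dominant-strategy auctions are optimal among all mechanisms when the seller knows the expected highest or second-highest value. Theorem \ref{t3} shows that this equivalence fails in bilateral trade with known expectations.

The closest work in method is on informational robustness with interdependent values: \citet{du2018}, \citet{bd2021,bd2024} and \citet{bdf2025}, the last with known expected values. From this work I take the criterion, the notion of participation security, and the idea of ordering messages and adding local obedience constraints to profit. The resulting bound is the \textit{strategic virtual objective} of \citet{bd2024}, whose worst cases have independent \textit{signals}. In those models a trader need not know his own value, so the worst case there is not available to nature here. To my knowledge, the use of elicited private values to settle the other traders' payments is new, as is the conclusion that independent \textit{values} are the worst case. Eliciting information through a rare test goes back to \citet{am1992}, and payments of zero conditional mean to \citet{agv1979} and \citet{cm1988}.

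\citet{ce2007} and \citet{cl2018} give conditions under which dominant-strategy mechanisms cannot be beaten when beliefs need not come from a common prior. Theorem \ref{t3} measures what a common prior is worth in bilateral trade.

Theorem \ref{t4} belongs to the study of known marginals begun by \citet{carroll2017} and pursued for auctions by \citet{heli2022} and \citet{zhang2021}. The auction results need regularity conditions, whereas Theorem \ref{t4} needs none. \citet{hr1987} derive posted prices from exact budget balance. Here the prices come from profit maximization.

\section{Preliminaries}\label{s2}
There is a set $I$ of $n\ge2$ risk-neutral traders. Each is a buyer who wants one unit of an asset or a seller who owns one, and has a value $v_i\in[0,1]$. A bipartite graph without isolated vertices specifies which buyers can trade with which sellers. An outcome is a matching in this graph. Let $x_i$ be the probability that $i$ is matched, and let $X\subset[0,1]^n$ be the polytope of vectors $x$ that arise from lotteries over matchings.

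A change of variables puts both sides on the same footing. For a buyer, let $\theta_i=v_i$ and let $p_i$ be his payment. For a seller, let $\theta_i=1-v_i$ and let $p_i$ be $x_i$ minus the money he receives. I refer to $\theta_i$ as the value from now on. Relative to not trading, trader $i$ and the intermediary obtain
\[\theta_ix_i-p_i\qquad\text{and}\qquad\sum_ip_i-c(x)\]
respectively, where $c(x)=\sum_{\text{sellers }j}x_j$ is the expected number of trades.

A \textit{mechanism} consists of a message space for each trader and bounded measurable maps from message profiles to $x\in X$ and $p\in\mathbb{R}^n$.\footnote{All spaces are standard Borel.} It is \textit{participation secure} if each trader has a message that ensures $p_i\le0$, and hence a non-negative payoff, whatever the others send. A dominant-strategy incentive compatible (DSIC) direct mechanism is participation secure exactly when it is ex-post individually rational (EPIR). So the class studied by \citet{zhang2022} is the dominant-strategy part of the class studied here.

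An \textit{environment} consists of type spaces $T_i$, a common prior on $\prod_iT_i$, and measurable maps $\theta_i:T_i\to[0,1]$. It is \textit{independent} if types are values and are independently distributed. An \textit{equilibrium} is a Bayes--Nash equilibrium, possibly in mixed strategies.

The intermediary knows only that the profile $F=(F_i)_{i\in I}$ of marginal distributions of values lies in a non-empty set $\F$. An environment with this property is \textit{feasible}.

\begin{definition}
The set $\F$ is \textit{closed under contractions} if it contains $F'$ whenever $F\in\F$ and each $F_i'$ is a mean-preserving contraction of $F_i$, that is, the law of a conditional expectation of $\theta_i\sim F_i$.
\end{definition}

Known expectations define a convex set that is closed under contractions. Both properties survive if one adds bounds $\E[h(\theta_i)]\le C$ with $h$ convex, such as bounds on variances.

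The \textit{profit guarantee} of a mechanism is the infimum of its expected profit over feasible environments and their equilibria. The \textit{maxmin profit} is the supremum of this guarantee over participation-secure mechanisms. To rule out vacuous guarantees, I count only mechanisms that have an equilibrium in every finite environment and in every independent environment. DSIC mechanisms qualify. So do finite mechanisms, by Nash's theorem and \citet{mw1985}.

\section{Preparations for Main Results}\label{s3}
\subsection{Independent Values}
For $\varphi\in\mathbb{R}^n$ let
\[W(\varphi)=\max_{x\in X}\ \{\varphi\cdot x-c(x)\}.\]
This is the largest weight of a matching when edge $ij$ has weight $\varphi_i+\varphi_j-1$. The function $W$ is convex and $1$-Lipschitz in each coordinate. On $(-\infty,1]^n$ it does not change when negative coordinates are replaced by $0$, since the edges concerned have non-positive weight before and after.

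Write $\theta_i=Q_i(w_i)$, where $Q_i$ is non-increasing and the $w_i$ are independent and uniform on $(0,1)$. A profile of non-increasing functions $\varphi_i:(0,1)\to[0,1]$ \textit{covers} $F$ if
\[\int_0^w\varphi_i\ \ge\ wQ_i(w)\qquad\text{for all $i$ and $w$}.\]
Define the \textit{Myerson profit} and its lowest feasible level by
\[R(F)=\inf_{\varphi\text{ covers }F}\E\,W\big(\varphi_1(w_1),\dots,\varphi_n(w_n)\big),\qquad V(\F)=\inf_{F\in\F}R(F).\]
Note that $0\le R(F)\le n/2$. The name is justified by \citet{myerson1981} and \citet{ms1983}: the positive parts of the ironed virtual values attain the infimum, and $R(F)$ is the optimal profit under independence. My proofs use only the following half of that theory.

\begin{lemma}\label{l1}
In the independent environment with marginals $F$, no equilibrium of a participation-secure mechanism yields an expected profit above $R(F)$.
\end{lemma}

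\subsection{Ranks}
Fix $k\ge2$ and let $[k]=\{1,\dots,k\}$. Averages over ranks $u\in[k]^n$ are always taken with uniform weights. Given a trading rule $x:[k]^n\to X$, define
\[D_i(u)=(u_i-1)\big[x_i(u_i-1,u_{-i})-x_i(u)\big],\]
with $D_i(u)=0$ if $u_i=1$. Let $d_i(u_i)$ be the average of $D_i$ over $u_{-i}$, and let $\bar c$ be the average of $c(x(u))$.

\begin{lemma}\label{l2}
Let $\F$ be convex and closed under contractions. There are a trading rule $x$ and functions $\psi_i:[k]\to\mathbb{R}$ with average zero such that
\[\sum_i\E\big[\theta_i\,d_i(u_i)-\psi_i(u_i)\big]-\bar c\ \ge\ V(\F)-\frac nk\]
for every random pair $(\theta,u)$ in which the marginals of $\theta$ lie in $\F$.
\end{lemma}

In this lemma the ranks may have any distribution and may depend on the values in any way. When $\F$ is given by expectations, $x$ and $\psi$ can be found by finite linear programming.

\subsection{Splitting a Function among Traders}
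\begin{observation}\label{o1}
Let $h:[k]^n\to\mathbb{R}$ and $J\subset I$. Then $h$ minus its average over $(u_j)_{j\in J}$ can be written as $\sum_{j\in J}h_j$, where $h_j$ has average zero over $u_j$ for every $u_{-j}$.
\end{observation}
To see this, average out the coordinates in $J$ one at a time, and let $h_j$ be the amount removed when $u_j$ is averaged out.

\section{Main Results}\label{s4}
\subsection{General Case}
Take $x$ and $\psi$ from Lemma \ref{l2}. By Observation \ref{o1}, write
\begin{equation}\label{split}
D_j(u)-d_j(u_j)=\sum_{i\ne j}H_{ij}(u),\qquad\sum_j\psi_j(u_j)-c(x(u))+\bar c=\sum_iG_i(u),
\end{equation}
where $H_{ij}$ and $G_i$ have average zero over $u_i$.

In the \textit{ranked double auction}, trader $i$ sends a rank $u_i\in[k]$ and a report $z_i\in\{0,1/k^2,2/k^2,\dots,1\}$. With probability $1-1/k$ the \textit{main stage} is played: the trading rule is $x(u)$, and trader $i$ pays
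\begin{equation}\label{pay}
p_i(u,z_{-i})=\frac1{u_i}\sum_{l=1}^{u_i}\xi_i(l,u_{-i},z_{-i}),\qquad\text{where}\quad\xi_i(u,z_{-i})=-G_i(u)-\sum_{j\ne i}z_jH_{ij}(u).
\end{equation}
With probability $1/k$ a \textit{test} is held, and a trader $i$ is drawn uniformly. He trades with a fixed neighbor with probability $z_i$ and pays $p_i=z_i^2/2$. Every other trader $j$ has $p_j=0$.

\begin{theorem}\label{t1}
If $\F$ is convex and closed under contractions, the maxmin profit is $V(\F)$. More precisely:\\
(i). The ranked double auction is participation secure, and it yields an expected profit of at least $V(\F)-3n/k$ in every equilibrium of every feasible environment.\\
(ii). For every $\epsilon>0$, there is a feasible independent environment in which no equilibrium of any participation-secure mechanism yields more than $V(\F)+\epsilon$.
\end{theorem}

Part (ii) shows that the intermediary would gain nothing from choosing the equilibrium, or even from learning the environment before choosing the mechanism.

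Here is the idea behind part (i). The local incentive constraints bound trader $j$'s expected payment from below by an expression that contains $\theta_jD_j(u)$. Nature could make this term small by correlating $\theta_j$ with the ranks of the others. The payments \eqref{pay} subtract $z_j(D_j-d_j)$ from the bound, and they do so through the accounts of the other traders. Since $z_j$ is close to $\theta_j$, what remains is $\theta_jd_j(u_j)$, which involves trader $j$ alone.

\subsection{Known Expectations}
Suppose the intermediary knows only that $\E\theta_i=m_i$ for each $i$, and write $V(m)$ for the maxmin profit. The function $\gamma(r)=r(1-\ln r)$, with $\gamma(0)=0$, is an increasing bijection of $[0,1]$. Denote its inverse by $\alpha$. For $r\in[0,1]^n$, let $f(r)$ be the expected size of a maximum matching when each trader $i$ is present with probability $r_i$, independently of the others.

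\begin{theorem}\label{t2}
For every network, $V$ is the lower convex envelope of the function $m\mapsto f(\alpha(m_1),\dots,\alpha(m_n))$. That is,
\begin{equation}\label{vex}
V(m)=\min\Big\{\sum_\omega\mu_\omega f(r^\omega)\ :\ \sum_\omega\mu_\omega\gamma(r_i^\omega)=m_i\text{ for all }i\Big\},
\end{equation}
where the minimum is over finitely many points $r^\omega\in[0,1]^n$ with probability weights $\mu_\omega$. Given a minimizer, the independent environment with
\[Q_i(w)=\sum_\omega\mu_\omega\min\{1,r_i^\omega/w\}\]
is a worst case: it is feasible, and no equilibrium of a participation-secure mechanism yields more than $V(m)$ in it.
\end{theorem}

\begin{remark}
If every buyer can trade with every seller, $f$ is the expected minimum of the number of buyers present and the number of sellers present. In an auction, where the only seller has $v_S=0$, it reduces to $1-\prod_{\text{buyers}}(1-r_i)$. With a single buyer this gives $\alpha(M_B)$, the guarantee of \citet{carrasco2018}.
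\end{remark}

\subsection{Bilateral Trade}
With one buyer and one seller, $m=(M_B,1-M_S)$ and $f(r)=r_1r_2$. Let $\Delta=M_B-M_S$. When $0<\Delta<4/e-1$, there is a unique pair $0<r_-<1/e<r_+<1$ with
\begin{equation}\label{pair}
r_-\ln r_-=r_+\ln r_+,\qquad\gamma(r_-)+\gamma(r_+)=1+\Delta.
\end{equation}
Let $Z$ denote the best guarantee of a DSIC and EPIR mechanism under truthful play, as determined in Theorems 1 and 2 of \citet{zhang2022}.

\begin{theorem}\label{t3}
Let $0<M_S<M_B<1$. The maxmin profit is
\[V=\begin{cases}r_-r_+&\text{if $\Delta<4/e-1$ and $|M_B+M_S-1|\le r_+-r_-$,}\\ \alpha(M_B)\,\alpha(1-M_S)&\text{otherwise.}\end{cases}\]
In all cases $V>Z$. If $M_B+M_S=1$ and $\Delta\to0$, then $V\sim\Delta/\ln(1/\Delta)$ and $Z\sim\Delta^2/4$.
\end{theorem}

\begin{remark}
The table compares the two guarantees in the symmetric case, rounded to four decimals.
\begin{center}
\begin{tabular}{lcccc}
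\hline
$(M_B,M_S)$&$(0.55,0.45)$&$(0.6,0.4)$&$(0.75,0.25)$&$(0.875,0.125)$\\ \hline
Random double auction, $Z$&0.0026&0.0111&0.0858&0.2500\\
All mechanisms, $V$&0.0196&0.0459&0.1462&0.2956\\ \hline
\end{tabular}
\end{center}
\end{remark}

\section{Dominant-Strategy Mechanisms}\label{s5}
This section keeps one buyer, one seller, and the DSIC and EPIR mechanisms of \citet{zhang2022}. A mechanism is evaluated under truthful play, against all joint distributions whose marginals lie in $\F$. Closure under contractions is no longer assumed.

A \textit{double posted price} names prices $p_B\ge p_S$ in $[0,1]$. Trade takes place if $v_B\ge p_B$ and $v_S\le p_S$, in which case the buyer pays $p_B$ and the seller receives $p_S$. Define
\[P(F)=\max_{p_B\ge p_S}\ (p_B-p_S)\big[\Pr(v_B\ge p_B)-\Pr(v_S>p_S)\big]_+.\]

\begin{theorem}\label{t4}
For every non-empty convex $\F$, the highest profit guarantee across DSIC and EPIR mechanisms is $\inf_{F\in\F}P(F)$. It is attained by drawing a double posted price at random. If both marginals are known, it is attained by a deterministic double posted price.
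\end{theorem}

The theorem removes the correlation structure from the problem, and it applies to any list of moment conditions on the individual values. As a check, take the marginals of Zhang's symmetric worst case with parameter $r$. For $p_B\ge r$ and $p_S\le1-r$, a spread $\sigma=p_B-p_S$ guarantees $\sigma(2r-\sigma)_+$. The maximum is $r^2$, which is his value.

\section{Discussion}\label{s6}
\subsection{Closure under Contractions}
This hypothesis cannot be dropped from Theorem \ref{t1}. Suppose that $v_B$ and $v_S$ are each known to be uniform on $\{0,1\}$. Under independence, the prices $p_B=1$ and $p_S=0$ earn $1/4$, so $V(\F)\ge1/4$. But the environment with $v_B=v_S$ is feasible and has no gains from trade, so no positive profit can be guaranteed.

\subsection{Beliefs and Participation}
The proof of Theorem \ref{t1} adds up the traders' incentive constraints under the same distribution that determines profit. This is where the common prior is used. Also, although every trader can secure a non-negative payoff, one who chooses a rank below $k$ accepts a bet and may lose ex post. I do not determine the best guarantee among Bayesian mechanisms that exclude ex-post losses.

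\section{Concluding Remarks}\label{s7}
With private values and a common prior, an intermediary who knows only expectations and upper bounds on dispersion can do as well as in the worst independent environment. This gives the exact maxmin profit for every trading network, and in bilateral trade it strictly improves on the dominant-strategy optimum. Two questions are left open. The ranked double auction approaches the maxmin profit as $k$ grows, and I have not shown that some mechanism attains it. Theorem \ref{t4} does not cover dominant-strategy mechanisms with competing buyers or sellers.

\appendix
\section{Proofs for Section \ref{s3}}
\subsection{Proof of Lemma \ref{l1}}
Fix an equilibrium, a cover $\varphi$ and a trader $i$. By independence, the distribution of the other traders' messages does not depend on $\theta_i$. Let $U(\theta)$ be the supremum over messages of $i$'s expected payoff when his value is $\theta\in\mathbb{R}$. Then $U$ is convex with slopes in $[0,1]$, and $U(0)\ge0$ by participation security.

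For $F_i$-almost every $\theta$, his equilibrium payoff is $U(\theta)$ and his equilibrium probability of trade $Y(\theta)$ is a subgradient of $U$ at $\theta$. Extend $Y$ to the rest of $[0,1]$ by subgradients. Then $Y$ is non-decreasing, and his interim payment is
\[\theta Y(\theta)-U(\theta)\le\theta Y(\theta)-\int_0^\theta Y=\int_0^1b_\lambda\one\{Y(\theta)>\lambda\}\,d\lambda,\]
where $b_\lambda=\inf\{\theta\in[0,1]:Y(\theta)>\lambda\}$, or $b_\lambda=1$ if this set is empty.

Up to its endpoint, the set $\{w:Y(Q_i(w))>\lambda\}$ is an interval $(0,w_\lambda)$, and $Q_i\ge b_\lambda$ on it. Letting $w\uparrow w_\lambda$ in the definition of a cover gives $b_\lambda w_\lambda\le\int_0^{w_\lambda}\varphi_i$. Therefore
\[\E p_i\le\int_0^1b_\lambda w_\lambda\,d\lambda\le\int_0^1\varphi_i(w)Y(Q_i(w))\,dw=\E[\varphi_i(w_i)x_i].\]
Summing over traders, the expected profit is at most $\E[\sum_i\varphi_i(w_i)x_i-c(x)]$, which is at most $\E\,W(\varphi_1(w_1),\dots,\varphi_n(w_n))$. \qed

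\subsection{Proof of Lemma \ref{l2}}
For an array $y=(y_i(l))\in[0,1]^{n\times k}$, let $F^y_i$ be the law of $y_i(l)$ when $l$ is uniform on $[k]$. Put
\[\K=\{y:F^y\in\F\},\qquad L(x,y)=\frac1k\sum_i\sum_ly_i(l)d_i(l)-\bar c,\]
where $d_i$ and $\bar c$ are computed from the trading rule $x$. The function $L$ is affine in each argument.

\medskip\noindent\textit{Step 1: $\K$ is non-empty and convex.} Given $F\in\F$, the array whose $i$th row is constant at the mean of $F_i$ lies in $\K$. Now let $y,y'\in\K$ and $\lambda\in[0,1]$. Draw $l$ uniformly, and then independently select $y_i(l)$ with probability $\lambda$ and $y_i'(l)$ otherwise. The resulting profile of laws is $\lambda F^y+(1-\lambda)F^{y'}\in\F$. The conditional expectation given $l$ is $\lambda y_i(l)+(1-\lambda)y_i'(l)$. Hence $\lambda y+(1-\lambda)y'\in\K$.

\medskip\noindent\textit{Step 2: $\max_xL(x,y)\ge V(\F)-n/k$ for every $y\in\K$.} Set $y_i(k+1)=0$ and
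\[\phi_i(l)=l\,y_i(l+1)-(l-1)\,y_i(l).\]
For a profile $\phi$ of functions on $[k]$, let $\overline W(\phi)$ be the average of $W(\phi_1(u_1),\dots,\phi_n(u_n))$ over $u$. Summation by parts shows that $L(x,y)$ is the average of $\sum_i\phi_i(u_i)x_i(u)-c(x(u))$. Hence $\max_xL(x,y)=\overline W(\phi)$.

The partial sums of $\phi_i$ are $S_i(l)=l\,y_i(l+1)\le l$ for $l=0,\dots,k$. Let $\hat\phi_i$ be the increments of the least concave majorant of $S_i$. Then $\hat\phi_i$ is non-increasing and at most $1$. It arises from $\phi_i$ by averaging over the blocks between consecutive points at which the majorant touches $S_i$. Since the coordinates of $u$ are independent, Jensen's inequality gives $\overline W(\hat\phi)\le\overline W(\phi)$. Replacing $\hat\phi_i$ by $\tilde\phi_i=\max\{\hat\phi_i,0\}$ does not change $\overline W$.

Now let $\phi_i^+=(1,\tilde\phi_i(1),\dots,\tilde\phi_i(k-1))$. Up to reordering, $\phi_i^+$ and $\tilde\phi_i$ differ in one entry, by at most $1$. So
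\[\overline W(\phi^+)\le\overline W(\tilde\phi)+n/k\le\overline W(\phi)+n/k.\]

Let $A_i(l)$ be the average of the first $l$ entries of $\phi_i^+$. Then
\[A_i(l)\ge\frac{1+S_i(l-1)}{l}=\frac{1+(l-1)y_i(l)}{l}\ge y_i(l).\]
Because $A_i$ is non-increasing, $A_i(l)\ge\max_{l'\ge l}y_i(l')$. This maximum is at least the $l$th largest entry of $y_i$, since one of the $l$ largest entries has index $l$ or higher. Under $F^y$, that entry is $Q_i(w)$ for $(l-1)/k<w\le l/k$. For such $w$, the average of the step function $\phi_i^+(\lceil k\,\cdot\rceil)$ over $(0,w)$ is at least $A_i(l)$. These step functions therefore cover $F^y$, and
\[V(\F)\le R(F^y)\le\overline W(\phi^+)\le\max_xL(x,y)+n/k.\]

\medskip\noindent\textit{Step 3: choice of $x$.} By continuity, Step 2 holds on the closure of $\K$, which is compact and convex. By the minimax theorem there is a trading rule $x$ with
\[L(x,y)\ge V(\F)-n/k\qquad\text{for all }y\in\K.\]
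Fix this rule.

\medskip\noindent\textit{Step 4: choice of $\psi$.} For a profile $\nu$ of distributions on $[k]$, let $\Psi(\nu)$ be the infimum of $\sum_i\E[\theta_id_i(u_i)]$ over random pairs $(\theta,u)$ such that $u_i\sim\nu_i$ and the marginals of $\theta$ lie in $\F$. The function $\Psi$ is finite, and it is convex because $\F$ is.

The uniform profile $\nu^0$ lies in the relative interior of the domain, so $\Psi$ has a subgradient $\psi$ there. Adding constants, I may assume that each $\psi_i$ has average zero. For every pair $(\theta,u)$ as in the lemma, it follows that
\[\sum_i\E[\theta_id_i(u_i)]\ge\Psi(\nu^0)+\sum_i\E\psi_i(u_i).\]
Finally, if each $u_i$ is uniform, the array $y_i(l)=\E[\theta_i\mid u_i=l]$ lies in $\K$ by closure under contractions, and $\sum_i\E[\theta_id_i(u_i)]=L(x,y)+\bar c$. By Step 3, $\Psi(\nu^0)-\bar c\ge V(\F)-n/k$. \qed

\section{Proofs for Section \ref{s4}}
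\subsection{Proof of Theorem \ref{t1}}
Part (ii) follows from Lemma \ref{l1} and the definition of $V(\F)$. For part (i), note first that $\xi_i$ has average zero over $u_i$. So \eqref{pay} vanishes at $u_i=k$, and the message $(u_i,z_i)=(k,0)$ ensures $p_i=0$. Thus the mechanism is participation secure. Now fix a feasible environment and an equilibrium, and let $\E$ refer to the induced distribution of $(\theta,u,z)$.

\medskip\noindent\textit{Step 1: reports are accurate.} The report $z_i$ affects trader $i$'s payoff only when he is tested. In that event he gets
\[\theta_iz_i-z_i^2/2=\theta_i^2/2-(\theta_i-z_i)^2/2.\]
If $z_i$ is not a grid point nearest to $\theta_i$, moving to one while keeping $u_i$ is strictly better, whatever the others do. Hence $|z_i-\theta_i|\le1/(2k^2)$ almost surely.

\medskip\noindent\textit{Step 2: local deviations.} From here on, $x$ and $p$ refer to the main stage. For $l\ge2$, trader $i$ could send rank $l-1$ whenever he would have sent $l$, keeping his report. This does not affect the test, and it cannot be profitable. So
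\[\E\Big[\one\{u_i=l\}\Big(\theta_i\big[x_i(l-1,u_{-i})-x_i(u)\big]-\big[p_i(l-1,u_{-i},z_{-i})-p_i(u,z_{-i})\big]\Big)\Big]\le0.\]
By \eqref{pay},
\[(u_i-1)\big[p_i(u_i-1,u_{-i},z_{-i})-p_i(u,z_{-i})\big]=p_i(u,z_{-i})-\xi_i(u,z_{-i}),\]
and both sides are zero when $u_i=1$. Multiplying the inequality by $l-1$ and summing over $l$ gives
\[\E p_i\ge\E[\theta_iD_i+\xi_i].\]

\medskip\noindent\textit{Step 3: adding up.} By \eqref{split},
\[\sum_i\xi_i=c(x(u))-\bar c-\sum_j\psi_j(u_j)-\sum_jz_j(D_j-d_j).\]
Therefore the expected profit in the main stage satisfies
\[\E\Big[\sum_ip_i-c(x(u))\Big]\ge\sum_j\E\big[\theta_jd_j(u_j)-\psi_j(u_j)\big]-\bar c+\sum_j\E\big[(\theta_j-z_j)(D_j-d_j)\big].\]
Since $|D_j-d_j|\le2k$, Step 1 shows that the last sum is at least $-n/k$. By Lemma \ref{l2}, the right-hand side is at least $V(\F)-2n/k$.

A test loses at most $1$. Using $V(\F)\le n/2$ and $n\ge2$, the overall expected profit is at least
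\[\Big(1-\frac1k\Big)\Big(V(\F)-\frac{2n}k\Big)-\frac1k\ \ge\ V(\F)-\frac{3n}k.\qed\]

\subsection{Proof of Theorem \ref{t2}}
Let $\tilde V(m)$ be the right-hand side of \eqref{vex}. The set $\{(\gamma(r_1),\dots,\gamma(r_n),f(r)):r\in[0,1]^n\}$ is compact. So its convex hull is compact and contains the mean of every distribution on the set. Thus the minimum exists, and it is unchanged if arbitrary distributions of $r$ are allowed. It is also unchanged if the constraints are relaxed to ``$\ge m_i$'', because scaling $r_i$ down restores equality without raising $f$. By Theorem \ref{t1}, it suffices to show that $\inf R(F)=\tilde V(m)$, with the infimum attained as stated.

\medskip\noindent\textit{Step 1: upper bound.} Take a minimizer in \eqref{vex} and the functions $Q_i$ in the theorem. The mean of $\theta_i$ is $\int_0^1Q_i=\sum_\omega\mu_\omega\gamma(r_i^\omega)=m_i$, so the environment is feasible. The functions $\varphi_i(w)=\sum_\omega\mu_\omega\one\{w\le r_i^\omega\}$ satisfy $\int_0^w\varphi_i=wQ_i(w)$, so they form a cover.

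At a vector of zeros and ones, $W$ is the size of a maximum matching among the traders marked one. By convexity of $W$, it follows that $R(F)\le\sum_\omega\mu_\omega f(r^\omega)=\tilde V(m)$. Lemma \ref{l1} then bounds every equilibrium profit in this environment by $\tilde V(m)$.

\medskip\noindent\textit{Step 2: a matching inequality.} Fix $\varphi\in[0,1]^n$ and $\lambda\in(0,1)$. Set $\lambda_i=\lambda$ for buyers and $\lambda_i=1-\lambda$ for sellers. Call trader $i$ present if $\varphi_i>\lambda_i$, and let $N(\lambda)$ be the size of a maximum matching among those present. I claim that
\[\int_0^1N(\lambda)\,d\lambda\le W(\varphi).\]
By linear programming duality for bipartite matching, there are $\beta_i\ge0$ with $\sum_i\beta_i=W(\varphi)$ and $\beta_i+\beta_j\ge\varphi_i+\varphi_j-1$ on every edge. No edge can have both $\varphi_i-\beta_i>\lambda_i$ and $\varphi_j-\beta_j>\lambda_j$, because $\lambda_i+\lambda_j=1$. So every edge between present traders has an endpoint with $\varphi_i-\beta_i\le\lambda_i<\varphi_i$, and $N(\lambda)$ is at most the number of such traders. Trader $i$ is counted for a set of $\lambda$ of length at most $\beta_i$. Integrating proves the claim.

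\medskip\noindent\textit{Step 3: lower bound.} Let $F$ have means $m$, let $\varphi$ cover $F$, and put $r_i(\lambda)=\Pr(\varphi_i(w_i)>\lambda_i)$. By Step 2,
\[\E\,W(\varphi_1(w_1),\dots,\varphi_n(w_n))\ge\int_0^1f(r(\lambda))\,d\lambda.\]
Since $\varphi_i$ is non-increasing and $\int_0^r\ln(1/w)\,dw=\gamma(r)$,
\[m_i=\int_0^1Q_i\le\int_0^1\frac1w\Big(\int_0^w\varphi_i\Big)dw=\int_0^1\varphi_i(w)\ln\frac1w\,dw=\int_0^1\gamma(r_i(\lambda))\,d\lambda.\]
So the law of $r(\lambda)$, with $\lambda$ uniform, satisfies the relaxed constraints. Hence $R(F)\ge\tilde V(m)$. \qed

\subsection{Proof of Theorem \ref{t3}}
By symmetry, assume $m_1\ge m_2$. Note that $m_1+m_2=1+\Delta$ and $m_1-m_2=|M_B+M_S-1|$. Let $\ell(r)=-r\ln r=\gamma(r)-r$, which increases on $(0,1/e)$ and decreases on $(1/e,1)$. I use the following consequence of the inequality between the geometric and logarithmic means:
\begin{equation}\label{logmean}
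0<a<b\ \text{ and }\ ae^{-a}\le be^{-b}\quad\Longrightarrow\quad\sqrt{ab}<\frac{b-a}{\ln b-\ln a}\le1.
\end{equation}

\medskip\noindent\textit{Step 1: the pair \eqref{pair}.} For $\eta\in(0,1/e)$, let $r_-<1/e<r_+$ be the two solutions of $\ell(r)=\eta$. Put $a=-\ln r_+<1$ and $b=-\ln r_->1$. The derivative of $\gamma(r_-)+\gamma(r_+)$ with respect to $\eta$ is
\[\frac a{a-1}+\frac b{b-1}=\frac{2ab-a-b}{(a-1)(b-1)}.\]
It is positive, because \eqref{logmean} gives $2ab<2\sqrt{ab}\le a+b$. So the sum increases strictly from $1$ to $4/e$ as $\eta$, and with it $r_-$, increases. This proves existence and uniqueness. Note that $\gamma(r_+)-\gamma(r_-)=r_+-r_-$.

\medskip\noindent\textit{Step 2: supporting planes.} Let
\[\mathcal C=\{r\in(0,1)^2:\ r_1\ge r_2,\ r_1\ge1/e,\ \ell(r_1)\le\ell(r_2)\}.\]
Fix $r^*\in\mathcal C$, and set $\lambda_1=r_2^*/\ln(1/r_1^*)$ and $\lambda_2=r_1^*/\ln(1/r_2^*)$. Then $\lambda_1/\lambda_2=\ell(r_2^*)/\ell(r_1^*)\ge1$. I claim that $r^*$ minimizes
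\[h(r)=r_1r_2-\lambda_1\gamma(r_1)-\lambda_2\gamma(r_2)\qquad\text{on }[0,1]^2.\]

We have $\partial h/\partial r_1=r_2+\lambda_1\ln r_1$, and symmetrically for $r_2$. So a minimizer has no coordinate equal to $0$, and then none equal to $1$. In the variables $a=-\ln r_1$ and $b=-\ln r_2$, it satisfies
\begin{equation}\label{foc}
e^{-b}=\lambda_1a,\qquad e^{-a}=\lambda_2b,\qquad ab\le1.
\end{equation}
The last condition says that the Hessian determinant $1/(ab)-1$ is non-negative. Since $\lambda_1\ge\lambda_2$, swapping the coordinates if necessary gives a minimizer with $a\le b$. The point $r^*$ also has $a\le b$ and satisfies \eqref{foc}: the inequality follows from \eqref{logmean} if $a<b$, and from $r_1^*\ge1/e$ if $a=b$. So it suffices to show that \eqref{foc} has at most one solution with $a\le b$.

Let $\delta=\ln(\lambda_1/\lambda_2)\ge0$ and $d=b-a$. The two equations are equivalent to
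\[b/a=e^{d+\delta},\qquad\ln(ab)+a+b=-\ln(\lambda_1\lambda_2).\]
If $d>0$, the first equation determines $a$ and $b$ from $d$. With $\zeta=(d+\delta)/2$, the left side of the second becomes
\[J(d)=2\ln\frac d{2\sinh\zeta}+d\coth\zeta,\qquad J'(d)=\frac2d\Big(1-\frac{d^2}{4\sinh^2\zeta}\Big)>0.\]
Hence at most one solution has $d>0$. A solution with $d=0$ requires $\delta=0$ and $-\ln(\lambda_1\lambda_2)=2\ln a+2a\le2$, which determines $a$. In that case $J(d)>J(0+)=2$ for all $d>0$, so there is no other solution. The claim follows.

\medskip\noindent\textit{Step 3: the formula.} Every mixture that is feasible in \eqref{vex} has value at least $\min h+\lambda_1m_1+\lambda_2m_2$, with equality if it is supported on minimizers of $h$. Thus $V(\gamma(r_1),\gamma(r_2))=r_1r_2$ for all $r\in\mathcal C$.

For $r^*=(r_+,r_-)\in\mathcal C$ we have $\lambda_1=\lambda_2$, so $(r_-,r_+)$ is a minimizer too. Hence $V=r_-r_+$ on the segment joining $(\gamma(r_+),\gamma(r_-))$ and $(\gamma(r_-),\gamma(r_+))$. This is the first case of the theorem.

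It remains to show that $m$ falls under the first case whenever $r=(\alpha(m_1),\alpha(m_2))\notin\mathcal C$. For such $r$, we have $r_2<1/e$ and $r_1<r'$, where $r'>1/e$ solves $\ell(r')=\ell(r_2)$. So $1+\Delta<\gamma(r_2)+\gamma(r')<4/e$, and Step 1 gives $r_-<r_2$. Then $m_2>\gamma(r_-)$ and $m_1<\gamma(r_+)$, so $m_1-m_2<r_+-r_-$, as required.

\medskip\noindent\textit{Step 4: comparison with $Z$.} Theorems 1 and 2 of \citet{zhang2022} give the following. There are $s_1,s_2\in(0,1)$ with $Z=s_1s_2$.\footnote{In his notation, $s_1=s_2=r$ in the symmetric case, and $(s_1,s_2)=(r_1,1-r_2)$ in the asymmetric case.} There is also a feasible distribution in which $\theta_i$ has an atom $s_i$ at $1$ and its remaining mass has density $s_1s_2/g_i(\theta)^2$ on $(s_i,1)$. Here $g_i$ is the affine function with $g_i(s_i)=s_i$ and $g_i(1)=s_j$, $j\ne i$. For $\theta\in(s_i,1)$ we have $g_i(\theta)<\theta$, and so
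\[\Pr(\theta_i\ge\theta)=s_i+\frac{s_i(1-\theta)}{g_i(\theta)}>\frac{s_i}\theta.\]
Integrating gives $m_i>\gamma(s_i)$. Therefore $Z(m)<\alpha(m_1)\alpha(m_2)$, which settles the second case and the endpoints of each segment in the first case.

The guarantee of a fixed DSIC mechanism is convex in $m$, because distributions can be mixed. So its supremum $Z$ is convex. Since $V$ is constant on each segment, $Z<V$ along the whole segment.

Finally, let $M_B+M_S=1$ and $\Delta\to0$. Then $r_-\to0$ and $r_+\to1$. Moreover $1-r_+\sim\ell(r_+)=\ell(r_-)\sim\gamma(r_-)$ and $1-\gamma(r_+)=O((1-r_+)^2)$. Hence $\Delta=\gamma(r_-)-(1-\gamma(r_+))\sim r_-\ln(1/r_-)$, and $V\sim r_-\sim\Delta/\ln(1/\Delta)$. On the other hand, $Z=(1-\sqrt{1-\Delta})^2\sim\Delta^2/4$. \qed

\section{Proof for Section \ref{s5}: Theorem \ref{t4}}
Write a double posted price as $\rho=(p_B,1-p_S)\in[0,1]^2$, so that trade takes place when $\theta\ge\rho$ coordinatewise. Let $s(\rho)=\rho_1+\rho_2-1$ be its spread, and put
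\[B(\rho,F)=s(\rho)_+\big[\Pr(\theta_1\ge\rho_1)+\Pr(\theta_2\ge\rho_2)-1\big]_+.\]
This function is upper semicontinuous in $\rho$ and convex in $F$, and $P(F)=\max_\rho B(\rho,F)$. Under any coupling of $F_1$ and $F_2$, the probability that $\theta\ge\rho$ is at least the second factor. Under the countermonotone coupling, equality holds for all $\rho$ at once.

\medskip\noindent\textit{Step 1: lower bound.} A distribution $\kappa$ over prices with $s(\rho)\ge0$ is a DSIC and EPIR mechanism. It guarantees $\inf_{F\in\F}\int B(\rho,F)\,d\kappa(\rho)$. The set of such $\kappa$ is convex and weakly compact. The integral is affine and upper semicontinuous in $\kappa$, and convex in $F$. Under these conditions, the minimax theorem of \citet{fan1953} gives
\[\max_\kappa\inf_{F\in\F}\int B\,d\kappa=\inf_{F\in\F}\max_\kappa\int B\,d\kappa=\inf_{F\in\F}P(F).\]
If $\F=\{F\}$, a point mass on a maximizer of $B(\cdot,F)$ attains this value.

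\medskip\noindent\textit{Step 2: upper bound for finite supports.} Fix a DSIC and EPIR mechanism, with probability of trade $q(\theta)$ and profit $t(\theta)$. Let $F_1$ and $F_2$ have finite supports $\Theta_1$ and $\Theta_2$. I show that some coupling has $\E t\le P(F)$. By duality for the transportation problem, there are functions $a_i$ on $\Theta_i$ with
\[a_1(\theta_1)+a_2(\theta_2)\le t(\theta),\qquad\E a_1+\E a_2=\min_{\text{couplings}}\E t.\]
Let $\Gamma_i$ be the set of points of $\Theta_i$ at which $a_i$ is strictly higher than at all smaller points. It contains $\min\Theta_i$, and $a_i$ is increasing on it. Also $a_i(\theta_i)\le a_i(\lfloor\theta_i\rfloor)$, where $\lfloor\theta_i\rfloor$ is the largest point of $\Gamma_i$ not above $\theta_i$.

On the grid $\Gamma=\Gamma_1\times\Gamma_2$, the function $T=(a_1+a_2)_+$ is non-negative, non-decreasing and supermodular. So its mixed differences $\tau$, with $T$ set to zero below the grid, are non-negative, and
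\[T(\theta)=\sum_{\rho\in\Gamma,\ \rho\le\theta}\tau(\rho).\]
Wherever $T>0$ we have $t\ge T>0$, and hence $s>0$, since EPIR implies $t\le sq$. In particular $s(\rho)>0$ whenever $\tau(\rho)>0$. Define $\kappa(\rho)=\tau(\rho)/s(\rho)$ at those points and $\kappa(\rho)=0$ elsewhere. Let $q'(\theta)=\sum_{\rho\le\theta}\kappa(\rho)$.

I claim that $q'\le q$ on $\Gamma$. For a function $\chi$ on $\Gamma$, define
\[\Lambda\chi(\theta)=\sum_{i=1}^2\ \sum_{y\in\Gamma_i,\ y<\theta_i}(y^+-y)\,\chi(y,\theta_{-i}),\]
where $y^+$ is the successor of $y$ in $\Gamma_i$. By DSIC, trader $i$'s payoff at $y^+$ exceeds his payoff at $y$ by at least $(y^+-y)q(y,\theta_{-i})$. Together with EPIR, this gives $t\le sq-\Lambda q$ on $\Gamma$. For $\chi=\one\{\cdot\ge\rho\}$ with $\rho\in\Gamma$, direct calculation gives $s\chi-\Lambda\chi=s(\rho)\chi$. By linearity, $sq'-\Lambda q'=T$.

Now argue by induction upward through the grid. If $T(\theta)=0$, then $q'(\theta)=0\le q(\theta)$. If $T(\theta)>0$, then $s(\theta)>0$ and
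\[s(\theta)q(\theta)\ge t(\theta)+\Lambda q(\theta)\ge T(\theta)+\Lambda q'(\theta)=s(\theta)q'(\theta),\]
because $\Lambda$ involves only lower points and has non-negative coefficients. This proves the claim. At the top of the grid it gives $\sum_\rho\kappa(\rho)\le1$. Computing expectations under the countermonotone coupling,
\[\E a_1+\E a_2\le\E\,T(\lfloor\theta_1\rfloor,\lfloor\theta_2\rfloor)=\sum_\rho\tau(\rho)\Pr(\theta\ge\rho)=\sum_\rho\kappa(\rho)B(\rho,F)\le P(F).\]

\medskip\noindent\textit{Step 3: arbitrary marginals.} Fix $F\in\F$ and $\epsilon>0$, and partition $[0,1]$ into finitely many intervals of length at most $\epsilon$. For each $i$ and each interval of positive $F_i$-mass, draw a point from $F_i$ conditioned on that interval, and move the interval's mass to that point. This gives random finitely supported marginals $F^\omega$ whose average is $F$.

No mass moves by more than $\epsilon$. So $B(\rho,F^\omega)\le B(\rho',F)+2\epsilon$, where $\rho_i'=(\rho_i-\epsilon)_+$, and hence $P(F^\omega)\le P(F)+2\epsilon$.

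The couplings of $F^\omega$ are described by a polytope of matrices that does not depend on $\omega$. Order its vertices and choose the first one that minimizes $\E t$. This choice is measurable in $\omega$. By Step 2, averaging over $\omega$ gives a coupling of $F_1$ and $F_2$ with $\E t\le P(F)+2\epsilon$. Since $F$ and $\epsilon$ were arbitrary, no DSIC and EPIR mechanism guarantees more than $\inf_{F\in\F}P(F)$. \qed

\end{document}
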